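\documentclass[10pt]{article}
\usepackage{geometry, enumerate, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Defs}[equation]{Definitions}
\newtheorem{Ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
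\newcommand{\ol}{\overline}

\title{Int-decomposable Algebras beyond Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A torsion-free algebra $A$ over a domain $D$ with quotient field $K$ is
$\Int_K$-decomposable if the natural map $\Int_K(A)\otimes_D A\to\Int(A)$ is bijective.
Peruginelli and Werner classified these algebras when $D$ is Dedekind with finite residue
rings and $A$ is a finitely generated $D$-module. We give a classification for flat algebras
over any Mori domain, and so over any Noetherian or Krull domain. Module-finiteness is replaced
by a condition on radicals that holds for all finitely generated algebras and all one-sided
Noetherian algebras. Without this condition, the algebras $A/PA$ do not determine
decomposability. We also classify the module-finite $\Int_K$-decomposable algebras over every
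Pr\"ufer domain and every integrally closed Noetherian domain. Finally, we prove that over an
arbitrary order in a global field, a commutative module-finite $\Int_K$-decomposable algebra is
automatically flat, and we obtain a global classification over such orders.

\medskip
\noindent MSC Primary 13F20 Secondary 13F05, 16H05, 16H10
\end{abstract}

\section{Introduction}

Throughout, $D$ is a commutative domain that is not a field, and $K$ is its quotient field. The
polynomials over $K$ that map $D$ into itself form the ring $\Int(D)$, for which we refer to
\cite{CaCh}. Following work of Frisch \cite{Fri}, Werner \cite{Wer} and others, there is now a
parallel theory in which the polynomials are evaluated on a $D$-algebra; see \cite{PW3} for a
recent contribution and further references.

Let $A$ be a torsion-free $D$-algebra, and regard $K$ and $A$ as subrings of $B=K\otimes_D A$.
The indeterminate $X$ is central, and the value of $f=\sum_j c_jX^j\in B[X]$ at $a$ is
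$f(a)=\sum_j c_ja^j$. Put
\[
\Int(A)=\{f\in B[X]\mid f(A)\subseteq A\},\qquad \Int_K(A)=\Int(A)\cap K[X].
\]
The second set is a commutative ring. The first need not be a ring at all, as Havlovec has
recently shown \cite{Hav}. This paper is about the algebras for which the first can be recovered
from the second. We use the terminology of Peruginelli and Werner.

\begin{Def}(\cite[Defs.\ 1.2, 2.3]{PW})
A torsion-free $D$-algebra $A$ has \emph{standard assumptions} if $A\cap K=D$, and is of
\emph{finite type} if it is a finitely generated $D$-module. It is
\emph{$\Int_K$-decomposable} if the map
\[
\Phi:\Int_K(A)\otimes_D A\to\Int(A),\qquad f\otimes a\mapsto fa,
\]
is bijective.
\end{Def}

\begin{Ex}\label{first example}
Frisch \cite[Thm.\ 7.2]{Fri} proved that $M_n(D)$ is $\Int_K$-decomposable for every $D$. The
$\Z$-algebra $\Z\times M_2(\Z)$ is not: the polynomial $(1,0)(X^2-X)/2$ is integer-valued on it,
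but its coordinate $(X^2-X)/2$ is not. For $A=\Z[T]$, evaluation at a high power of $T$ shows
that $\Int(A)=A[X]$. So $\Z[T]$ is $\Int_\Q$-decomposable, for a reason unrelated to matrices.
\end{Ex}

Suppose that $D$ is Dedekind with finite residue rings. Werner \cite[Thm.\ 6.1]{Wer} showed that
a free $D$-algebra $A$ of finite rank is $\Int_K$-decomposable exactly when $A/PA$ has the form
$M_n(\F_q)^t$ for each maximal ideal $P$. Peruginelli and Werner extended this to algebras of
finite type \cite[Thm.\ 2.10]{PW}, and deduced a global classification over the maximal order of
a number field \cite[Thm.\ 4.10]{PW}. To our knowledge these are still the most general
classifications available. Two neighboring questions have been studied with fewer restrictions:
when $\Int_K(A)\ne D[X]$ \cite{PW2}, and when $\Int(D)$ is contained in $\Int(A)$ or generates
it \cite{Ell}.

The proofs in \cite{Wer, PW} pass to a free algebra of finite rank over a discrete valuation
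ring (DVR). We give an independent approach that needs neither a DVR nor finite rank. Let
\[
\Sigma(D)=\{P \text{ maximal}\mid D/P \text{ is finite and } (D:P)\neq D\}.
\]
Our main result (Theorem \ref{main}) concerns a flat algebra $A$ over a Mori domain $D$, for
instance over any Noetherian or Krull domain. It says that $A$ is $\Int_K$-decomposable if and
only if, for each $P\in\Sigma(D)$, either $A/PA$ is a subdirect product of copies of a single
ring $M_n(\F_q)$, or no nonzero polynomial over $A/PA$ vanishes on $A/PA$. The two alternatives
correspond to the two positive cases of Example \ref{first example}. For the ``only if'' part we
assume that $A/PA$ has nilpotent Jacobson radical whenever it is algebraic of bounded degree.
This is automatic if $A$ is finitely generated as an algebra, or is left or right Noetherian.
Without such an assumption, no criterion in terms of the rings $A/PA$ is possible (Theorem
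\ref{sharp}(1)).

We then treat all algebras of finite type over an arbitrary Pr\"ufer domain (Theorem
\ref{prufer}). Here the residual condition is required only on a dense set of primes, and
decomposability is no longer a local property (Theorem \ref{sharp}(2)). Along the way, Frisch's
theorem is extended to Azumaya algebras over any domain (Corollary \ref{azumaya}).

Our last results drop flatness. Theorem \ref{nonflat} covers all algebras of finite type over an
integrally closed Noetherian domain, and the commutative ones over a one-dimensional Noetherian
domain with reduced completions. It leads to a classification over non-maximal orders in number
fields and function fields (Theorem \ref{global}). We do not settle the case of non-flat algebras
over a general Noetherian domain; Example \ref{nonflat example} shows that such algebras can be
decomposable.

Section \ref{null section} contains the ring theory that we need. Section \ref{flat section}
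deals with Mori and Pr\"ufer domains, and Section \ref{order section} with non-flat algebras and
global fields. Results of \cite{PW} are numbered as in its arXiv version.

\section{Null Ideals and Homogeneous Algebras}\label{null section}

As in \cite{Wer, PW}, we study integer-valued polynomials through the polynomials that vanish on
residue rings. In this section $k$ is a finite field, $\Lambda$ is a nonzero $k$-algebra of any
dimension, and $J(\Lambda)$ is its Jacobson radical.

\begin{Defs}
Let $N(\Lambda)=\{f\in\Lambda[X]\mid f(\Lambda)=0\}$ and $N_k(\Lambda)=N(\Lambda)\cap k[X]$. We
call $\Lambda$
\begin{itemize}
\item \emph{$N_k$-decomposable} if $N(\Lambda)=N_k(\Lambda)\Lambda[X]$ (cf.\
\cite[Def.\ 3.2]{PW});
\item \emph{homogeneous} if it is a subdirect product of copies of the $k$-algebra $M_n(F)$, for
one integer $n$ and one finite extension $F$ of $k$;
\item \emph{admissible} if $N_k(\Lambda)=0$ or $J(\Lambda)$ is nilpotent.
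\end{itemize}
\end{Defs}

A finite algebra is homogeneous if and only if it is isomorphic to some $M_n(F)^t$. If $|F|=q$,
then by \cite[Thm.\ 3]{BCL} the ideal $N_k(M_n(F))$ is generated by
\[
\phi_{q,n}=(X^q-X)(X^{q^2}-X)\cdots(X^{q^n}-X).
\]

Suppose that $N_k(\Lambda)\ne0$, which means that $\Lambda$ is algebraic of bounded degree. We
use three classical facts about such algebras: $J(\Lambda)$ is nil \cite[\S4]{Lam}; if $\Lambda$
is reduced, then it is commutative \cite[\S12]{Lam}; and every finitely generated subalgebra of
$\Lambda$ is finite \cite[\S6.4]{Her}.

\begin{Lem}\label{admissible}
The algebra $\Lambda$ is admissible if it is finitely generated, or left or right Noetherian, or
semiprime, or a quotient of a Pr\"ufer domain.
\end{Lem}
\begin{proof}
Assume $N_k(\Lambda)\neq0$, so that for some $n$ we have $x^n=0$ for all $x\in J(\Lambda)$. In
the first case $\Lambda$ is finite. The next two cases are theorems of Levitzki: a nil ideal of a
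one-sided Noetherian ring is nilpotent, and a semiprime ring has no nonzero nil ideal of bounded
index \cite[\S10]{Lam}. In the last case, a product of $n$ elements of $J(\Lambda)$ is locally a
multiple of the $n$th power of one of them, so $J(\Lambda)^n=0$.
\end{proof}

Call a commutative algebra over a field $F$ \emph{split} if it is spanned over $F$ by
idempotents. Such an algebra is a directed union of subalgebras $F^t$.

\begin{Lem}\label{split piece}
Let $C\ne0$ be a reduced commutative ring whose finitely generated subrings are finite, and on
which some monic polynomial vanishes. Then there is an idempotent $\eps\ne0$ such that $\eps C$
is split over a finite field $F\subseteq \eps C$. If $C$ is a $k$-algebra, we may take
$F\supseteq \eps k$.
\end{Lem}
\begin{proof}
Consider the fields $\eps C_0$, where $C_0$ is a finite subring (containing $k$, if $k$ is given)
and $\eps$ is a primitive idempotent of $C_0$. They embed in residue fields of $C$, so their
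orders are bounded. Choose $F=\eps C_0$ of largest order. For any finite subring
$C_1\supseteq C_0$, the ring $\eps C_1$ is a product of fields containing $F$, and so is a power
of $F$.
\end{proof}

We also need polynomials with coefficients in a module. Let $S$ be a commutative local ring with
nilpotent maximal ideal $\mfm$ and residue field $k$. Let $E$ be an $S$-algebra that is free as
an $S$-module, and let $H$ be any $S$-module. In the rest of this section, unmarked tensor
products are over $S$. For $f=\sum_jc_jX^j\in(H\otimes E)[X]$ and $a\in E$, put
\[
f(a)=\sum_jc_ja^j\in H\otimes E,\qquad
f^\sharp(a)=\sum_jc_j\otimes a^j\in H\otimes E\otimes E.
\]
Given a basis $(\alpha_i)$ of $E$, write $f=\sum_if_i\otimes\alpha_i$ with $f_i\in H[X]$. Then
\begin{equation}\label{coordinates}
f^\sharp(a)=0\quad\Longleftrightarrow\quad f_i(a)=0 \text{ in } H\otimes E\text{ for all } i.
\end{equation}
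For a finite extension $F$ of $k$, choose a monic $\rho\in S[Y]$ lifting the minimal polynomial
of a generator of $F$, and let $W=S[Y]/(\rho)$.

The next lemma extends the use of conjugation by units, which is familiar from the case of matrix
rings, to all automorphisms.

\begin{Lem}\label{finite case}
Let $E=M_n(W)^t$ and $f\in(H\otimes E)[X]$. If $f(E)=0$, then $f^\sharp(E)=0$.
\end{Lem}
\begin{proof}
Let $\Gamma\subseteq\End_S(E)$ be the $S$-subalgebra generated by the left multiplications and
the $S$-algebra automorphisms of $E$. Acting on coefficients, $\Gamma$ preserves the set of
polynomials that vanish on $E$, since $(bf)(a)=b\,f(a)$ and $(\sigma f)(\sigma a)=\sigma(f(a))$.

Let $\ol E=E/\mfm E=M_n(F)^t$. The inner automorphisms of $\ol E$, the permutations of its
factors, and the elements of $\mathrm{Gal}(F/k)$ all lift to $E$, the last by Hensel's lemma. A
$\Gamma$-submodule of $\ol E$ is therefore a left ideal that is stable under conjugation. Since
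$M_n(F)$ is additively generated by units, it is a two-sided ideal. It is also stable under
permutations, so it is $0$ or $\ol E$. Next, a $\Gamma$-endomorphism of $\ol E$ is right
multiplication by an element fixed by all the automorphisms just listed, that is, by an element
of $k$. By the density theorem, $\Gamma$ maps onto $\End_k(\ol E)$. Nakayama's lemma gives
$\Gamma=\End_S(E)$.

In particular, $\Gamma$ contains $x\mapsto\lambda(x)1$ for each coordinate function $\lambda$ on
$E$. Thus every $f_i$ vanishes on $E$, and \eqref{coordinates} applies.
\end{proof}

For finite algebras, the equivalence of (i) and (iii) below is due to Werner \cite{Wer}. Step 1
of the proof is a classical argument on rings of bounded index, going back to Levitzki (see
\cite[Chap.\ X]{Jac}).

\begin{Thm}\label{residual}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is admissible and $N_k$-decomposable, and $N(\Lambda)\ne0$.
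\item There are an integer $n$, a finite extension $F$ of $k$, and a set $\mcE$ of nonzero central
idempotents with zero common annihilator, such that $e\Lambda\cong M_n(C_e)$ with $C_e$ split
over $F$ for each $e\in\mcE$.
\item $\Lambda$ is homogeneous.
\end{enumerate}
\end{Thm}
\begin{proof}
(ii) $\Rightarrow$ (iii) The algebra $\Lambda$ is a subdirect product of the $e\Lambda$, and each
$C_e$ is a subdirect product of copies of $F$.

(iii) $\Rightarrow$ (i) Let $q=|F|$. We have $J(\Lambda)=0$ and $\phi_{q,n}\in N_k(\Lambda)$.
Divide $f\in N(\Lambda)$ by $\phi_{q,n}$. The remainder vanishes on each quotient $M_n(F)$. By
Lemma \ref{finite case} with $S=H=k$, its image over that quotient is a multiple of $\phi_{q,n}$,
hence is zero. So the remainder is zero.

(i) $\Rightarrow$ (ii) We have $N(\Lambda)=\phi\Lambda[X]$, where $\phi$ is the monic generator
of $N_k(\Lambda)$, and $J=J(\Lambda)$ is nilpotent. Let $n\geq1$ be the multiplicity of $X$ in
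$\phi$. Every nilpotent $a\in\Lambda$ satisfies $a^n=0$. Moreover, no element can act on a
subspace of a $\Lambda$-module as a nilpotent operator of index $n+1$. By the density theorem,
each primitive quotient of $\Lambda$ is therefore $M_m(\Delta)$, with $m\le n$ and $\Delta$ a
division ring. Since $\Delta$ is commutative and is killed by $\phi$, it is a finite field.

\emph{Step 1. If $(e_{ij})$ is a system of nonzero $n\times n$ matrix units in $\Lambda$, then
$e=\sum_ie_{ii}$ is central, and $e\Lambda\cong M_n(C)$ with $C$ commutative and reduced.}

For $n=1$ this is clear, since $\Lambda$ is then reduced. Let $n\geq 2$ and
$u=e_{12}+\dots+e_{n-1,n}$. If $e\Lambda(1-e)\neq0$, there is a nonzero
$x\in e_{nn}\Lambda(1-e)$. Since $xu=x^2=0$, we get $(u+x)^n=e_{1n}x\neq0$ and $(u+x)^{n+1}=0$,
which is impossible. By symmetry $(1-e)\Lambda e=0$. So $e$ is central and
$e\Lambda\cong M_n(C)$ for some $C$. If $c\in C$ and $c^2=0$, then $(u+ce_{n1})^n=ce$ is
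nilpotent, which forces $c=0$. Thus $C$ is reduced, hence commutative.

\emph{Step 2. The sum $I$ of the ideals $e\Lambda$ from Step 1 has zero left annihilator.}

Let $J'$ be the preimage in $\Lambda$ of $J(\Lambda/I)$. We claim that $(J')^n\subseteq I+J$. Let
$x_1,\dots,x_n\in J'$, and let $\Lambda_0$ be the finite subalgebra that they generate. The ideal
$\Lambda_0\cap J'$ is nil modulo $\Lambda_0\cap I$, and the radical of a finite ring maps onto
the radical of each of its quotients. Hence $x_i\equiv y_i \pmod I$ with $y_i\in J(\Lambda_0)$. A
nilpotent subring of $M_m(\Delta)$ has zero $m$th power, so $y_1\cdots y_n$ vanishes in every
primitive quotient of $\Lambda$. This proves the claim. As $J$ is nilpotent, a power of $J'$ lies
in $I$.

Next, suppose that $M_n(\Delta)$ is a primitive quotient of $\Lambda$, and choose a finite
subalgebra mapping onto it. By Wedderburn's principal theorem, the matrix units of $M_n(\Delta)$
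lift to this subalgebra, so $I$ has nonzero image. Consequently, every primitive quotient
$M_m(\Delta)$ of $\Lambda/I$ has $m<n$, and then $\phi_{|\Delta|,m}$ divides $\phi/X$. It follows
that $\phi/X$ maps $\Lambda$ into $J'$.

If $I$ had a nonzero left annihilator, then so would a power of $J'$, and hence so would $J'$. If
$cJ'=0$ with $c\neq0$, then $c\phi/X$ is a nonzero element of $N(\Lambda)$ of degree less than
$\deg\phi$. This is a contradiction.

\emph{Step 3.} Let $\mcE$ consist of all nonzero central idempotents $\eps$ such that
$\eps\Lambda$ is the ring of $n\times n$ matrices over an algebra that is split over some finite
extension $\F_q$ of $k$. For such an $\eps$ we have $\eps\phi_{q,n}\in N(\Lambda)=\phi\Lambda[X]$,
so $\phi$ divides $\phi_{q,n}$. Conversely, $\phi_{q,n}$ divides $\phi$, because $M_n(\F_q)$ is a
quotient of $\Lambda$. Hence $q$ does not depend on $\eps$.

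Let $0\ne c\in\Lambda$. By Step 2, $ce\neq0$ for some $e$ as in Step 1. Let $z$ be a nonzero
entry of $ce\in M_n(C)$. Then $zC=e'C$ for an idempotent $e'$, and $z$ is a unit of $e'C$. Lemma
\ref{split piece}, applied to $e'C$, gives $\eps\in\mcE$ with $z\eps\neq0$. So $c\eps\ne0$.
\end{proof}

Condition (ii) allows us to pass from $k$ to $S$.

\begin{Prop}\label{lifting}
Let $E$ be an $S$-algebra that is free of any rank, let $\ol E=E/\mfm E$, and let
$f\in(H\otimes E)[X]$ satisfy $f(E)=0$. If $N(\ol E)=0$ or $\ol E$ is homogeneous, then
$f^\sharp(E)=0$.
\end{Prop}
\begin{proof}
For any $S$-module $H'$, the submodules $\mfm^iH'\otimes E$ form a finite filtration of the right
$E$-module $H'\otimes E$, and its factors are direct sums of copies of $\ol E$. If $N(\ol E)=0$,
descending this filtration for $H'=H$ gives $f=0$.

Suppose next that $\ol E\cong M_n(C)$ with $C$ split over $F$. Matrix units lift modulo the
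nilpotent ideal $\mfm E$, so $E\cong M_n(T)$, where $T$ is a projective, hence free, $S$-module
and $T/\mfm T\cong C$. In any $S$-algebra $T$, an idempotent $\eps$ that is central modulo $\mfm$
is central: we have $\eps T(1-\eps)=\mfm\eps T(1-\eps)$, so this module is zero, and likewise on
the other side. Thus the idempotents of $C$ lift uniquely to central idempotents of $T$. By
Newton's method, the chosen generator of $F\subseteq C$ lifts to a root of $\rho$ in $T$. Having
fixed this root, each subalgebra $F^t\subseteq C$ lifts to a homomorphism $W^t\to T$. This map is
injective modulo $\mfm$, so it is a split injection of free $S$-modules. The images form a
directed family. Their union maps onto $C$, so it equals $T$, because $\mfm$ is nilpotent.

Hence $E$ is a directed union of subalgebras $E_0\cong M_n(W)^t$ that are direct summands as
$S$-modules. Given $a\in E$, choose $E_0$ with $a\in E_0$ and $f\in(H\otimes E_0)[X]$. Lemma
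\ref{finite case} gives $f^\sharp(a)=0$.

For a general homogeneous $\ol E$, take $\mcE$ as in Theorem \ref{residual} and lift its members
to central idempotents of $E$. If $e,e'\in\mcE$ and $\eps=e+e'-ee'$, the previous case applies to
the algebra $\eps E$ and the polynomial $f\eps$. So $f^\sharp(a)(e\otimes e')=0$. By the
filtration above, an element of $H'\otimes E$ that is killed by all members of $\mcE$ is zero.
Applying this to each of the two factors $E$ in turn, we get $f^\sharp(a)=0$.
\end{proof}

\section{Int-decomposable Flat Algebras}\label{flat section}

From now on, all $D$-algebras have standard assumptions. If $A$ is flat, then
$\Int_K(A)\otimes_DA$ embeds in $K[X]\otimes_DA=B[X]$, so only the surjectivity of $\Phi$ is in
question. We first recall the usual Vandermonde bound on denominators (cf.\
\cite[\S I.3]{CaCh}). For $r\geq1$, let $\mfv_r$ be the ideal generated by all products
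$\prod_{0\le i<j\le r}(d_j-d_i)$ with $d_i\in D$. It is nonzero because $D$ is infinite.

\begin{Lem}\label{vandermonde}
If $f\in\Int(A)$ has degree at most $r$, then $\mfv_rf\subseteq A[X]$. Every prime containing
$\mfv_r$ is maximal of finite index. A monic polynomial over $\Z$ vanishes on $D/\mfv_r$, and the
finitely generated subrings of $D/\mfv_r$ are finite.
\end{Lem}
\begin{proof}
The first claim is Cramer's rule, applied to $f(d_0),\dots,f(d_r)$. A prime containing $\mfv_r$
has at most $r$ cosets. The monic polynomial $v=\prod_{i<j}(X^j-X^i)$ vanishes on $D/\mfv_r$, so
this ring is integral over $\Z/v(2)\Z$.
\end{proof}

\begin{Lem}\label{necessity}
Let $A$ be flat and $\Int_K$-decomposable. If $P\in\Sigma(D)$ and $k=D/P$, then $A/PA$ is a
nonzero $N_k$-decomposable algebra.
\end{Lem}
\begin{proof}
Choose $x\in(D:P)\setminus D$. Then $D\cap x^{-1}D=P$, so $A\cap x^{-1}A=PA$ by flatness. Since
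$x\notin A$, we have $PA\neq A$. Let $G\in A[X]$ reduce to an element of $N(A/PA)$. Then $xG$ lies
in both $\Int(A)=\Int_K(A)\otimes_DA$ and $xD[X]\otimes_DA$. By flatness, it lies in
$(\Int_K(A)\cap xD[X])\otimes_DA$. So $G=\sum_ig_ia_i$ with $a_i\in A$, $g_i\in D[X]$ and
$xg_i(A)\subseteq A$. The last condition says that $g_i(A)\subseteq PA$.
\end{proof}

Recall that $D$ is a \emph{Mori domain} if it has the ascending chain condition on integral
divisorial ideals. All Noetherian domains and all Krull domains are Mori.

\begin{Lem}\label{denominators}
Let $D$ be a Mori domain, $A$ a flat $D$-algebra, and $f\in\Int(A)$. Then the coefficients of $f$
lie in $(D:Q)A$ for some finite product $Q$ of members of $\Sigma(D)$.
\end{Lem}
\begin{proof}
Let $\mfv=\mfv_r$ with $r\geq\deg f$. By the chain condition, $(D:\mfv)=(D:\mfv')$ for a finitely
generated $\mfv'\subseteq\mfv$. Flatness gives $\{b\in B\mid\mfv'b\subseteq A\}=(D:\mfv')A$. So
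the coefficients of $f$ lie in $(D:I_0)A$, where $I_0=(D:(D:\mfv))$.

Suppose that $I_i\neq D$ is a divisorial ideal containing $\mfv$. The ideals $(I_i:_Dy)$ with
$y\in D\setminus I_i$ are divisorial; let $P_i$ be maximal among them. Then $P_i$ is a divisorial
prime containing $\mfv$, so $P_i\in\Sigma(D)$. The ideal $I_{i+1}=(I_i:_DP_i)$ is divisorial and
strictly contains $I_i$. Hence $I_s=D$ for some $s$, and $Q=P_0\cdots P_{s-1}\subseteq I_0$.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $D$ be a Mori domain. Let $A$ be a flat $D$-algebra such that $A/PA$ is admissible for each
$P\in\Sigma(D)$. Then $A$ is $\Int_K$-decomposable if and only if, for each $P\in\Sigma(D)$,
either $A/PA$ is homogeneous or $N(A/PA)=0$. The ``if'' part holds without admissibility.

In particular, if $A$ is flat and of finite type, then $A$ is $\Int_K$-decomposable if and only
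if $A/PA$ has the form $M_n(\F_q)^t$ for each $P\in\Sigma(D)$.
\end{Thm}
\begin{proof}
$(\Rightarrow)$ Combine Lemma \ref{necessity} and Theorem \ref{residual}.

$(\Leftarrow)$ Let $f\in\Int(A)$, take $Q$ as in Lemma \ref{denominators}, and put $H=(D:Q)/D$.
The reduction $\ol f$ of $f$ modulo $A[X]$ has coefficients in $H\otimes_DA\subseteq B/A$, and it
vanishes on $A$. By the Chinese Remainder Theorem, $H$ is a finite direct sum of modules $H_P$,
where $P\in\Sigma(D)$ and $H_P$ is killed by a power $P^e$.

Fix $P$, and let $S=D/P^e$ and $E=A/P^eA$. A flat module over a local ring with nilpotent maximal
ideal is free \cite[Thm.\ 7.10]{Mat}, so there are $\alpha_i\in A$ whose images form an $S$-basis
of $E$. The $P$-component of $\ol f$ lies in $(H_P\otimes_SE)[X]$ and vanishes on $E$. Write it as
a finite sum $\sum_i\ol f_i\otimes\alpha_i$ with $\ol f_i\in H_P[X]$. By Proposition
\ref{lifting} and \eqref{coordinates}, each $\ol f_i$ vanishes on $A$. Thus any lift
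$f_i\in K[X]$ of $\ol f_i$ belongs to $\Int_K(A)$. Subtracting the sums $\sum_if_i\alpha_i$ from
$f$, one for each $P$, leaves an element of $A[X]$. So $f$ is in the image of $\Phi$.

For the last statement, note that a nonzero finite algebra is admissible and has a nonzero null
polynomial.
\end{proof}

Over a Dedekind domain with finite residue rings, torsion-free algebras are flat and $\Sigma(D)$
contains every maximal ideal. So \cite[Thm.\ 2.10]{PW} is a special case of the last statement.

Outside the Mori case, $\Sigma(D)$ can be too small, and we use instead
\[
\Sigma^*(D)=\{P\text{ maximal}\mid \Int(D)\not\subseteq D_P[X]\}.
\]
Its members have finite index by Lemma \ref{vandermonde}. Let $A$ be projective of finite type,
and extend each $\lambda\in\Hom_D(A,D)$ to a $K[X]$-linear map $B[X]\to K[X]$. Using a dual
basis, we see that
\begin{equation}\label{functionals}
A\text{ is $\Int_K$-decomposable}\quad\Longleftrightarrow\quad
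\lambda(\Int(A))\subseteq\Int_K(A)\text{ for all }\lambda.
\end{equation}

\begin{Prop}\label{pointwise}
Let $D$ be any domain and let $A$ be projective of finite type. Let $P$ be a maximal ideal such
that $P\notin\Sigma^*(D)$ or $A/PA$ is homogeneous. Then $\lambda(f)(a)\in A_P$ for all
$f\in\Int(A)$, $\lambda\in\Hom_D(A,D)$ and $a\in A$.
\end{Prop}
\begin{proof}
We have $\lambda(f)\in\Int(D)$, which settles the case $P\notin\Sigma^*(D)$. Otherwise, let
$\mfv=\mfv_r$ with $r\geq\max(\deg f,|D/P|)$, so that $\mfv\subseteq P$. Put $H=((D:\mfv)/D)_P$,
$S=(D/\mfv)_P$ and $E=S\otimes_DA$. Since $D/\mfv$ is zero-dimensional, the maps $D\to S$ and
$A\to E$ are surjective. The coefficients of $f$ lie in $(D:\mfv)A$, by Lemma \ref{vandermonde}
and a dual basis. So $f$ induces $\ol f\in(H\otimes_SE)[X]$ with $\ol f(E)=0$.

Fix an $S$-basis of $E$. By Lemma \ref{vandermonde}, there is a finite subring $S_0\subseteq S$
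that maps onto $D/P$ and contains the structure constants of $E$ and the coordinates of $1$ and
$a$. The ring $S_0$ is local. The $S_0$-span $E_0$ of the basis is a free $S_0$-algebra with
residue algebra $A/PA$, and $H\otimes_SE=H\otimes_{S_0}E_0$. Proposition \ref{lifting} over $S_0$
gives $\ol f^\sharp(a)=0$. Applying $\lambda$ to the middle factor shows that $\lambda(f)(a)$ is
zero in $B/A_P$.
\end{proof}

\begin{Cor}\label{azumaya}
Over any domain $D$, a projective algebra $A$ of finite type is $\Int_K$-decomposable if $A/PA$
is homogeneous for all $P\in\Sigma^*(D)$. In particular, every Azumaya $D$-algebra is
$\Int_K$-decomposable.
\end{Cor}
\begin{proof}
Use \eqref{functionals} and $A=\bigcap_PA_P$. A central simple algebra over a finite field is a
matrix algebra.
\end{proof}

Over a Pr\"ufer domain, it is necessary and sufficient that these primes be dense in
$\Sigma^*(D)$, in the following sense.

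\begin{Thm}\label{prufer}
Let $D$ be a Pr\"ufer domain and let $A$ be a $D$-algebra of finite type. Then $A$ is
$\Int_K$-decomposable if and only if every finitely generated ideal that is contained in a member
of $\Sigma^*(D)$ is contained in some $P\in\Sigma^*(D)$ for which $A/PA$ is homogeneous.
\end{Thm}
\begin{proof}
Over a Pr\"ufer domain, finitely generated torsion-free modules are projective, and finite
intersections of finitely generated fractional ideals are finitely generated.

$(\Leftarrow)$ Let $z=\lambda(f)(a)$, with notation as in Proposition \ref{pointwise}, and
suppose that $z\notin A$. The ideal $\mfa=\{d\in D\mid dz\in A\}$ is proper, and a dual basis
shows that it is finitely generated. If $P\supseteq\mfa$ is maximal, then $z\notin A_P$. So every
such $P$ lies in $\Sigma^*(D)$ and $A/PA$ is not homogeneous, contrary to the hypothesis. Now
apply \eqref{functionals}.

$(\Rightarrow)$ Let $\mfa\subseteq P_0\in\Sigma^*(D)$ be finitely generated. Choose a coefficient
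$x\notin D_{P_0}$ of a polynomial in $\Int(D)$, and let $\mfb=\mfa+(D:_Dx)$. This is a proper
finitely generated ideal. It contains some $\mfv_r$, and every maximal ideal containing it is in
$\Sigma^*(D)$.

The nilpotent elements of $D/\mfb$ have bounded index, since they are roots of
$\prod_{i<j}(X^j-X^i)$. As in Lemma \ref{admissible}, the nilradical of $D/\mfb$ is then
nilpotent. Hence there is $y\in D\setminus\mfb$ with $y\sqrt{\mfb}\subseteq\mfb$. The ideal
$\mfc=(\mfb:_Dy)$ is proper and finitely generated, and it contains $\sqrt\mfb$. So $C=D/\mfc$ is
a quotient of a von Neumann regular ring, and is reduced.

Replacing $C$ by $\eps C$, for an idempotent $\eps\neq0$, keeps $\mfc$ proper and finitely
generated. We do this three times. By Lemma \ref{split piece}, we may assume that $C$ is split
over a finite field $k$. Since $A/\mfc A$ is locally free over $C$, we may assume that it is free.
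Its structure constants and the coordinates of $1$ lie in a subalgebra $k^t$, so we may assume
that they lie in $k$. Thus $A/\mfc A\cong\Lambda\otimes_kC$ for a finite $k$-algebra $\Lambda$,
and $A/PA\cong\Lambda$ for each maximal ideal $P\supseteq\mfc$.

By Theorem \ref{residual}, it remains to show that $\Lambda$ is $N_k$-decomposable. Let
$g\in N(\Lambda)$. Then $g$ vanishes on $\Lambda\otimes_kC$, which is a union of powers of
$\Lambda$. If $G\in A[X]$ lifts $g$, we get $\mfc^{-1}G\subseteq\Int(A)$. By \eqref{functionals}
and the invertibility of $\mfc$, we have $\lambda(G)(A)\subseteq\mfc A$ for all $\lambda$. Each
$k$-linear form on $\Lambda$ extends to a $C$-linear form on $A/\mfc A$, which lifts to some
$\lambda$ because $A$ is projective. So all coordinates of $g$ lie in $N_k(\Lambda)$.
\end{proof}

The next theorem shows that the two classifications cannot be simplified in the obvious ways.
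Towers like the one in (2) are a familiar source of examples for $\Int(D)$; see \cite{Gil} and
\cite[Chap.\ VI]{CaCh}.

\begin{Thm}\label{sharp}\mbox{}
\begin{enumerate}[(1)]
\item There are a DVR $D$, with maximal ideal $P$ of finite index, and commutative $D$-algebras
$A$ and $A'$, free as $D$-modules, such that $A/PA\cong A'/PA'$ and exactly one of them is
$\Int_K$-decomposable.
\item There are a Pr\"ufer domain $D$, an ideal $P\in\Sigma^*(D)$, and a free $D$-algebra $A$ of
rank $3$, such that $A$ is $\Int_K$-decomposable but $A_P$ is not.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Let $D=\F_2[t]_{(t)}$ and $A=D[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$. Write $f\in\Int(A)$ as
$\sum_\mu \mu f_\mu$, where $f_\mu\in K[X]$ and $\mu$ runs over the squarefree monomials in
$x_1,\dots,x_m$. Given $a\in A$, let $a'$ be obtained by replacing each $x_i$ with $x_{i+m}$. From
$f(a')\in A$ we get $f_\mu(a')\in A$, and so $f_\mu(a)\in A$. Thus $A$ is $\Int_K$-decomposable.

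Let $V=D[y]/(y^2+ty+t)$. This is a DVR with uniformizer $y$ and residue field $\F_2$, and it has
a $D$-automorphism $\sigma$ with $\sigma y=y+t$. Put $A'=V\otimes_DA$, so that
$A'/tA'\cong A/tA$. Let $h=(X^2+X)/y\in\Int(V)$ and $f=h(h(X+y))^2$. Since $f$ is a polynomial in
$X^2$ and every element of $(x_1,x_2,\dots)$ has square zero, $f\in\Int(A')$. We have $f(y)=0$,
whereas $f(\sigma y)=h(h(t))^2$ is a unit of $V$. On the other hand, each $g\in\Int_K(A')$
satisfies $g(\sigma y)=\sigma(g(y))\equiv g(y)\pmod{yV}$. So $f$ is not an $A'$-linear
combination of such polynomials.

(2) Start from $K_0=\Q$ and $P_0=(2)$. By weak approximation and Krasner's lemma, there are cubic
extensions $K_{i+1}/K_i$ in which $P_i$ factors as $P_{i+1}P'_{i+1}$, with residue degrees $1$
and $2$, while every other prime over $2$ splits completely. Let $D$ be the integral closure of
$\Z_{(2)}$ in $\bigcup_iK_i$. Its localizations at maximal ideals are DVRs with uniformizer $2$.
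The residue field is $\F_2$ at the ideal $P$ lying over all the $P_i$, and is $\F_4$ elsewhere.
Since $(X^4-X)/2\in\Int(D)$, all maximal ideals lie in $\Sigma^*(D)$.

Let $A=D\times D[Y]/(Y^2+Y+1)$. Its residue algebra is $\F_2\times\F_4$ at $P$, and is $\F_4^3$
elsewhere. A finitely generated ideal inside $P$ has its generators in some $K_i$, so it is also
contained in the maximal ideals over $P'_{i+1}$. Hence $A$ is $\Int_K$-decomposable by Theorem
\ref{prufer}, and $A_P$ is not, by Theorem \ref{main}.
\end{proof}

Part (2) shows that \cite[Prop.\ 2.9]{PW}, which asserts that decomposability is a local property
over any domain, needs a hypothesis on $D$. It does hold for Noetherian $D$ (see the proof of
Theorem \ref{nonflat}), so the classification theorems of \cite{PW} are not affected.

\section{Non-flat Algebras and Non-maximal Orders}\label{order section}

Over a non-maximal order, an algebra of finite type need not be flat. Even $\Int(D)$ can fail to
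be flat over a one-dimensional Noetherian domain \cite{Ma}. The injectivity of $\Phi$ is now a
real condition, and we will use it to show that commutative $\Int_K$-decomposable algebras are
flat after all. The main work takes place over the completion.

\subsection{Local case}

By a \emph{local order} we mean a complete, reduced, one-dimensional Noetherian local ring with
finite residue field. A local order $T$ need not be a domain. Its total ring of fractions $L$ is
a finite product of local fields, and its integral closure in any finite extension of one of
these fields is a finite $T$-module. We define $\Int(T)\subseteq L[X]$ as usual, and put
\[
\Int(T)^\circ=\{f\in\Int(T)\mid ef\in\Int(T)\text{ for every primitive idempotent } e\in L\}.
\]

\begin{Lem}\label{local order}
Let $T$ be a local order with maximal ideal $\mfn$ and residue field $\F_q$, and let
$V=\Int(T)/\mfn\,\Int(T)$.
\begin{enumerate}[(1)]
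\item $\Int(T)^\circ$ has finite index in $\Int(T)$.
\item $(X^q-X)V$ is finite.
\item Let $e\in L$ be a nonzero idempotent and $d\in\mfn$ a regular element. Let $M$ be a
$T$-submodule of $eL[X]$ that spans $eL[X]$ over $L$, such that $f(d^i)\in T$ for all $f\in M$
and $i\geq1$. Then $M/\mfn M$ is infinite. In particular, $V$ is infinite.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $\mfc=\bigoplus_e(T\cap eL)$, where $e$ runs over the primitive idempotents. This is an
ideal of finite index in $T$. For $f\in\Int(T)$, $a\in T$ and $c\in T\cap eL$, we have
$f(a+c)-f(a)\in T\cap eL$. So $f$ induces a function $T/\mfc\to T/\mfc$, and this function is
zero exactly when $f\in\Int(T)^\circ$.

(2) Let $g=X^q-X$ and fix a primitive idempotent $e$. The ring $T_e=eT$ is compact and open in
the local field $eL$. Let $x_1\neq0,x_2,\dots,x_s$ generate its maximal ideal $e\mfn$. Since
$g(T_e)\subseteq e\mfn$, there are functions $u_i:T_e\to T_e$, constant on the cosets of the open
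ideal $x_1T_e$, such that $g-\sum_ix_iu_i$ has values in $x_1T_e$. Polynomials are uniformly
dense in the continuous functions on a compact subset of a local field \cite[Chap.\ III]{CaCh}.
So there are $p_i\in\Int(T_e)$ that agree with $u_i$ modulo $x_1T_e$. Then
$g-\sum_ix_ip_i\in x_1\Int(T_e)$, whence $eg\in\mfn\,\Int(T_e)$.

If $f\in\Int(T)^\circ$, then $ef\,\Int(T_e)\subseteq\Int(T)$, because $T\cap eL$ is an ideal of
$T_e$. Summing over $e$ gives $gf\in\mfn\,\Int(T)$. Now apply (1).

(3) Evaluation at $d,\dots,d^s$ maps $M$ onto a submodule of $T^s$. By Lagrange interpolation,
this submodule spans $(eL)^s$, so it needs at least $s$ generators. By Nakayama's lemma,
$\dim_{\F_q} M/\mfn M\geq s$ for every $s$.
\end{proof}

In the next theorem only, $D$ is a local order with maximal ideal $\mfm$, residue field $k$ and
total ring of fractions $K$. The standard assumptions mean that $A$ and $K$ embed in
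$B=K\otimes_DA$ and that $A\cap K=D$. All other definitions are unchanged.

\begin{Thm}\label{automatic}
Let $D$ be a local order and let $A$ be a commutative $D$-algebra of finite type. If $A$ is
$\Int_K$-decomposable, then $A$ is a free $D$-module.
\end{Thm}
\begin{proof}
Put $R=\Int_K(A)$.

\emph{Step 1. $A$ is reduced.} Otherwise, the Artinian ring $B$ has a local factor $B'$ with
maximal ideal $\mathfrak N\neq0$. Let $K'$ be the factor of $K$ that embeds in $B'$. Let $O$ be
the valuation ring of the local field $L=B'/\mathfrak N$, with uniformizer $\pi$ and residue
field $\F_q$. Choose $0\neq\eps\in\mathfrak N$ with $\eps\mathfrak N=0$. After multiplying $\eps$
by a regular element of $D$, we have $\eps O\subseteq A$.

For $f\in R$ we have $f'(0)\eps=f(\eps)-f(0)\in A$. So the $K'$-components of the elements
$f'(0)$ lie in a finitely generated $D$-module. As $\Int(A)=RA$, the same holds for the
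$B'$-components of $f'(0)$ with $f\in\Int(A)$. However, $\eps\,\Int(O)\subseteq\Int(A)$, because
the image of $A$ in $L$ lies in $O$. The $i$th iterate of $(X^q-X)/\pi$ belongs to $\Int(O)$ and
has derivative $(-\pi)^{-i}$ at $0$. No finitely generated $D$-module contains all the elements
$\eps\pi^{-i}$, so we have a contradiction.

Thus $A=\prod_iA_i$, where each $A_i$ is a local order. Let $\mfn_i$ and $k_i$ be its maximal
ideal and residue field. The map $\Phi$ splits into ring isomorphisms
$R\otimes_DA_i\cong\Int(A_i)$, and so
\[
V_i:=\Int(A_i)/\mfn_i\Int(A_i)\cong R\otimes_Dk_i.
\]

\emph{Step 2. The fields $k_i$ are all isomorphic over $k$.} Let $g_i=X^{|k_i|}-X$. By Lemma
\ref{local order}, $V_i$ is infinite and $g_iV_i$ is finite, so the kernel of $g_i$ on $V_i$ is
infinite. This kernel is the direct sum of the kernels of $X-c$ for $c\in k_i$. The translations
$f(X)\mapsto f(X+a)$, with $a\in A_i$, permute these summands transitively. So each of them is
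infinite.

Embed the $k_i$ in an algebraic closure $\ol k$ of $k$, and let
$\ol V=R\otimes_D\ol k\cong V_i\otimes_{k_i}\ol k$. If $c\in\ol k\setminus k_i$, then the kernel
of $X-c$ on $\ol V$ lies in the finite-dimensional space $g_i\ol V$. Hence $k_i$ is the set of
eigenvalues of $X$ on $\ol V$ whose eigenspace has infinite dimension. This set does not depend
on $i$. Call it $F$, and let $q=|F|$.

\emph{Step 3. We have $\mfn_i=\mfm A_i$.} If not, then the finite local ring $A_i/\mfm A_i$, which
has coefficient field $F$, maps onto the $k$-algebra $F[\eps]$ of dual numbers. Let $a\in A_i$ map
to $\eps$. Translation by $a$ induces an $F[\eps]$-algebra automorphism $\tau$ of
\[
\Int(A_i)\otimes_{A_i}F[\eps]\cong R\otimes_DF[\eps]\cong V_i[\eps],
\]
and $\tau(X)=X+\eps$. Its reduction modulo $\eps$ is an automorphism $\tau_0$ of $V_i$ that fixes
$X$. Let $v\in V_i$ satisfy $Xv=0$, and write $\tau(v)=\tau_0(v)+\eps w$. From
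$(X+\eps)\tau(v)=0$ we get $\tau_0(v)=-Xw$. So $v=Xw'$ for some $w'\in V_i$, and
$(X^q-X)w'=(X^{q-1}-1)v=-v$. The infinite kernel of $X$ is thus contained in the finite set
$(X^q-X)V_i$, a contradiction.

\emph{Step 4. Each $A_i$ is free.} Let $W=D[Y]/(\rho)$, where $\rho$ is a monic lift of the
minimal polynomial of a generator of $F/k$. Then $W$ is a local order, free over $D$, and is a
Galois extension of $D$ with group $G\cong\mathrm{Gal}(F/k)$. Let $L=K\otimes_DW$. By Step 3 and
the lemmas of Hensel and Nakayama, there are surjective $D$-algebra maps $\pi_i:W\to A_i$. We
extend them to $L$ and to $L[X]$. It suffices to show that they are injective. Put
\[
M=\{f\in L[X]\mid \pi_i(\sigma f)\in\Int(A_i)\text{ for all } i\text{ and all }\sigma\in G\}.
\]
This is a $G$-stable $W$-module with $M^G=R$. Galois descent \cite[Thm.\ 1.3]{CHR} gives
$M=R\otimes_DW$. In particular, the elements of $M$ map $D$ into $W$.

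Define $M^\circ\subseteq M$ in the same way, with $\Int(A_i)^\circ$ in place of $\Int(A_i)$. It
has finite index in $M$ by Lemma \ref{local order}(1). Each $\pi_i\sigma$ sends a primitive
idempotent of $L$ to zero or to a primitive idempotent. Hence $M^\circ=\bigoplus_eeM^\circ$,
where $e$ runs over the primitive idempotents of $L$.

Suppose that $\pi_i$ is not injective. Then $\pi_i(e)=0$ for some such $e$. Consider the composite
\[
M^\circ\otimes_WA_i\longrightarrow M\otimes_WA_i=R\otimes_DA_i\longrightarrow\Int(A_i),
\qquad f\otimes a\mapsto\pi_i(f)a.
\]
The second map is injective. So the kernel of the composite is a quotient of
$\mathrm{Tor}_1^W(M/M^\circ,A_i)$, which is finite. This kernel contains the direct summand
$eM^\circ\otimes_WA_i$, which maps onto $eM^\circ/\mfm\,eM^\circ$. But $eM^\circ$ spans $eL[X]$,
because $M\supseteq W[X]$ and $M/M^\circ$ is finite. Lemma \ref{local order}(3), with a regular
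$d\in\mfm$, shows that $eM^\circ/\mfm\,eM^\circ$ is infinite. This contradiction completes the
proof.
\end{proof}

\subsection{Global case}

From here on, $D$ is again a domain.

\begin{Thm}\label{nonflat}
Let $D$ be a Noetherian domain and let $A$ be a $D$-algebra of finite type. Assume either that
$D$ is integrally closed, or that $A$ is commutative and the completion $\widehat D_P$ is reduced
and one-dimensional for each $P\in\Sigma(D)$. Then $A$ is $\Int_K$-decomposable if and only if
the following hold for each maximal ideal $P$ of finite index:
\begin{enumerate}[(i)]
\item if $P\in\Sigma(D)$, then $A_P$ is free over $D_P$ and $A/PA$ is homogeneous;
\item if $P\notin\Sigma(D)$, then $\{b\in B\mid Pb\subseteq A\}=A$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\mcN=\Int(A)/A[X]$ and $\mcN^0=\Int_K(A)/D[X]$. Since $\Phi$ restricts to the identity on
$D[X]\otimes_DA=A[X]$, it is bijective if and only if the induced map $\mcN^0\otimes_DA\to\mcN$
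is. As $D$ is Noetherian, Lemma \ref{vandermonde} shows that each element of $\mcN$ or $\mcN^0$ is
killed by an ideal of finite index. So the induced map is the direct sum of its $P$-primary parts
\[
\Psi_P:\mcN^0_P\otimes_DA\to\mcN_P,
\]
where $P$ runs over the maximal ideals of finite index.

Write $\Gamma_P$ for the submodule of elements killed by a power of $P$. Then $\mcN_P$ consists of
the polynomials over $\Gamma_P(B/A)$ that vanish on $A$, and $\mcN^0_P$ consists of those among
them with coefficients in $\Gamma_P(K/D)$. The value at $a$ of a polynomial over $\Gamma_P(B/A)$
depends only on $a$ modulo a power of $P$. So $\Psi_P$ is unchanged when $D$ and $A$ are localized
at $P$. If $P$ has height one, then $\Gamma_P(K/D)=K/D_P$ and $\Gamma_P(B/A)=B/A_P$. These modules
are unchanged by $\widehat D_P\otimes_D-$. So $\Psi_P$ and the standard assumptions are also
preserved by completion.

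Let $P\notin\Sigma(D)$. Then $\Gamma_P(K/D)=0$, so $\Psi_P$ is bijective exactly when $\mcN_P=0$.
Condition (ii) says that $\Gamma_P(B/A)=0$, which gives $\mcN_P=0$. If (ii) fails, choose
$0\neq h\in B/A$ killed by $P$, and a monic $g\in D[X]$ with $g(A)\subseteq PA$. Then
$0\neq hg\in\mcN_P$.

Let $P\in\Sigma(D)$. If $A_P$ is free, then Theorem \ref{main} over $D_P$ shows that $\Psi_P$ is
bijective exactly when $A/PA$ is homogeneous. It remains to see that $A_P$ is free whenever
$\Psi_P$ is bijective. If $D$ is integrally closed, then $D_P$ has depth one and is a DVR, so this
is clear. In the other case, $\widehat A_P$ is free over $\widehat D_P$ by Theorem
\ref{automatic}, and hence $A_P$ is free over $D_P$.
\end{proof}

Now let $D$ be a one-dimensional domain that is finitely generated as a ring, such as any order in
a number field or the coordinate ring of any integral affine curve over a finite field. Then $K$
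is a global field, every maximal ideal lies in $\Sigma(D)$, and the normalization of $D$ is a
finite $D$-module. So each $\widehat D_P$ is reduced, and $D_P$ is a DVR for all but finitely many
$P$. The following result extends \cite[Thm.\ 4.10]{PW}, from which we take the idea of applying
Chebotarev's theorem.

\begin{Thm}\label{global}
Let $D$ be as above. Let $A$ be a $D$-algebra of finite type that is projective or commutative.
Then $A$ is $\Int_K$-decomposable if and only if the following hold:
\begin{enumerate}[(i)]
\item $A$ is a projective separable $D$-algebra;
\item there is a finite Galois extension $F/K$ such that the simple components of $B$ are central
simple $F$-algebras, all of the same degree;
\item $A/PA$ is homogeneous at each of the finitely many maximal ideals $P$ for which $D_P$ is not
a DVR.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorems \ref{main} and \ref{nonflat}, $A$ is $\Int_K$-decomposable if and only if it is
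projective and every $A/PA$ is homogeneous. An algebra of finite type whose residue algebras are
all separable is itself separable \cite[Thm.\ II.7.1]{DI}. So in both directions we may assume
(i).

Then $B$ is a separable $K$-algebra. Let its simple components have centers $F_i$ and degrees
$n_i$. The algebra $A$ is Azumaya over its center, which is separable over $D$
\cite[Thm.\ II.3.8]{DI}. If $D_P$ is a DVR, the center of $A_P$ is therefore finite \'etale over
$D_P$, and so is the integral closure of $D_P$ in $\prod_iF_i$. Thus $P$ is unramified in each
$F_i$, and
\begin{equation}\label{fibre}
A/PA\cong\prod_i\ \prod_{Q\mid P}M_{n_i}(k_Q),
\end{equation}
where $Q$ runs over the primes of $F_i$ above $P$ and $k_Q$ is the residue field at $Q$. If (ii)
holds, then \eqref{fibre} is homogeneous. This proves that the conditions are sufficient.

Conversely, suppose that every $A/PA$ is homogeneous. Then (iii) holds, and the $n_i$ are equal.
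Let $F/K$ be generated by all conjugates of all the $F_i$. Its Galois group acts faithfully on the
disjoint union of the sets $\Hom_K(F_i,F)$ of embeddings. The degrees $[k_Q:D/P]$ in \eqref{fibre}
are the cycle lengths of a Frobenius element at $P$. By Chebotarev's theorem, each element of the
group therefore has all its cycles of the same length. So only the identity has a fixed point,
which means that $F_i\cong F$ for all $i$.
\end{proof}

Theorem \ref{main} also applies to rings of integers of infinite degree. For finite Galois
extensions, the next statement is contained in \cite[Cor.\ 4.11]{PW}.

\begin{Cor}
Let $K$ be a number field and let $L/K$ be a Galois extension, possibly infinite. Then $O_L$ is an
$\Int_K$-decomposable $O_K$-algebra if and only if every nonzero prime of $O_K$ that has finite
local degree in $L$ is unramified in $L$.
\end{Cor}
\begin{proof}
The algebra $O_L$ is flat, and $\Lambda=O_L/PO_L$ is admissible by Lemma \ref{admissible}. The
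localizations of $\Lambda$ are the rings $V/PV$, where $V$ runs over the valuation rings of $L$
above $P$. They are isomorphic to each other, and they are quotients of $\Lambda$.

If the local degree is infinite, then $V$ has infinite residue field or non-principal maximal
ideal, so $\Int(V)=V[X]$ \cite[\S I.3]{CaCh}. As $PV$ is principal, $N(V/PV)=0$, and hence
$N(\Lambda)=0$. If the local degree is finite, with ramification index $e$ and residue field
$\F_q$, then $(X^q-X)^e\in N(\Lambda)$, and $\Lambda$ is homogeneous exactly when $e=1$. Now apply
Theorem \ref{main}.
\end{proof}

We end with two examples. The first shows that condition (iii) of Theorem \ref{global}, which is
vacuous for maximal orders, does not follow from (i) and (ii). The second shows that the
restriction to dimension one in Theorem \ref{nonflat} is needed.

\begin{Ex}
Let $D=\Z+3\Z[i]$, $P=3\Z[i]$, and $E=\{(x,y)\in\Z[i]^2\mid y\equiv\ol x \pmod 3\}$. The
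$\Z[i]$-span of $E$ is $\Z[i]^2$, so $PE=3\Z[i]^2$ and $E/PE\cong\F_9$. The algebra $A=D\times E$
has $B=K^3$ and $A/PA\cong\F_3\times\F_9$, and it agrees with $D^3$ away from $P$. So $A$ satisfies
(i) and (ii), but it is not $\Int_K$-decomposable.
\end{Ex}

\begin{Ex}\label{nonflat example}
Let $S_0=\{u\in\F_q[t,y]\mid u(0,y)=u(1,y)\}$, let $P_0=\{u\in S_0\mid u(0,0)=0\}$, and let
$M_0=S_0\times\F_q[t,y]$. Obtain $S$ and $M$ from $S_0$ and $M_0$ by extending scalars to
$\F_{q^2}$, and put
\[
D=S_0+P_0S,\qquad A=DM_0=M_0+P_0M.
\]
Then $D$ is a two-dimensional Noetherian domain, $P=P_0S$ lies in $\Sigma(D)$, and $A$ is a
commutative algebra of finite type with standard assumptions. It has rank $2$, while
$A/PA\cong\F_q^3$. So $A$ is not flat.

The module $M$ is free over $\F_q[t^2-t,y]$. Each $\mfv_r$ has finite index in $D$, so it contains
a nonzero polynomial in $t^2-t$ and a nonzero polynomial in $y$. Lemma \ref{vandermonde} then
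gives $\Int(A)\subseteq M[X]$. The polynomial $g=X^q-X$ maps $A$ into the ideal $P_0M$ of $M$.
Dividing by $g$ and interpolating the remainder on $\F_q$, we find
\[
\Int(A)=\bigoplus_{j<q}AX^j\oplus gM[X],\qquad \Int_K(A)=\bigoplus_{j<q}DX^j\oplus gS[X].
\]
Finally, the map $S\otimes_DA\to M$ is bijective, because its composite with the surjection
$M=S\otimes_{S_0}M_0\to S\otimes_DA$ is the identity. Hence $A$ is $\Int_K$-decomposable.
\end{Ex}

\end{document}
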